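\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RT}{\mathsf{RT}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}

\title{Coding power of products of Ramsey's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a finite product of Ramsey's theorems is strongly omnisciently computably reducible to a finite or countable product of Ramsey's theorems, for all arities and numbers of colors. A reduction exists exactly when the colors of the first product can be packed into the factors of the second. In particular $\RT^n_{k+1}\nleq_{soc}(\RT^n_k)^\omega$, which answers a question of Liu and two questions of Monin and Patey. Between finite products the same criterion governs computable reducibility, unless the first product is computably solvable. This follows from a cross constraint basis theorem that preserves Martin-L\"of randomness. Finally we describe exactly which colorings of the integers can be encoded by countably many $\ell$-colorings.
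\end{abstract}

\maketitle

\section{Introduction}

How many colors does it take to encode a coloring? Say that an instance $Y$ of a problem $\sQ$ \emph{encodes} an instance $X$ of a problem $\sP$ if every solution of $Y$ computes a solution of $X$. We write
\begin{itemize}
\item $\sP\leq_{soc}\sQ$ if every $\sP$ instance is encoded by some $\sQ$ instance;
\item $\sP\leq_{sc}\sQ$ if every $\sP$ instance $X$ is encoded by some $\sQ$ instance $Y\leq_TX$;
\item $\sP\leq_c\sQ$ if for every $\sP$ instance $X$ there is a $\sQ$ instance $Y\leq_TX$ each of whose solutions, joined with $X$, computes a solution of $X$.
\end{itemize}
An instance of $\RT^n_k$ is a coloring $[\omega]^n\to k$, and a solution is an infinite homogeneous set. An instance of a product of problems is a sequence of instances, one for each factor, and a solution is a sequence of solutions. The product of countably many copies of $\sQ$ is $\sQ^\omega$, and $\sQ^{<\omega}$ is the union of the finite powers.

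Liu \cite{Liu} proved that $\RT^1_3\nleq_{soc}(\RT^1_2)^{<\omega}$, with a $\Delta^0_2$ witness, and asked whether $\RT^1_3\leq_{soc}(\RT^1_2)^\omega$. For higher arities the question arises already with one factor: Monin and Patey \cite{MP} asked whether $\RT^n_{k+1}\leq_{soc}\RT^n_k$ and whether $\RT^{n+1}_k\leq_{soc}\RT^n_k$, for $n,k\geq2$.

\medskip
\noindent\textbf{Coding power of a product.}
Throughout the paper,
\[
\sP=\prod_{i\in I}\RT^{n_i}_{k_i},\qquad \sQ=\prod_{j\in J}\RT^{m_j}_{\ell_j},
\]
where $I$ is finite and nonempty, $J$ is a positive integer or $\omega$, $n_i,m_j\geq1$ and $k_i,\ell_j\geq2$.

\begin{definition}
A \emph{packing} of $\sP$ into $\sQ$ is a map $\pi:I\to J$ such that $n_i\leq m_{\pi(i)}$ for all $i$, and
\[
\prod_{i:\ \pi(i)=j,\ n_i=m_j}k_i\ \leq\ \ell_j\qquad\text{for all }j\in J.
\]
\end{definition}

\begin{theorem}\label{main}
The following are equivalent.
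\begin{enumerate}[\rm(a)]
\item There is a packing of $\sP$ into $\sQ$.
\item $\sP\leq_{sc}\sQ$.
\item $\sP\leq_{soc}\sQ$.
\end{enumerate}
If $J$ is finite and $\max_in_i\geq2$, they are also equivalent to
\begin{enumerate}[\rm(a)]
\setcounter{enumi}{3}
\item $\sP\leq_c\sQ$.
\end{enumerate}
\end{theorem}

Thus the factors of $\sQ$ gain nothing by sharing the work on one factor of $\sP$. Both hypotheses for (d) are needed. If all $n_i=1$, then every $\sP$ instance computes a solution. For infinite $J$, one has $\RT^n_k\leq_c(\RT^n_2)^\omega$ for all $k$ \cite[Section 1.2]{CGP}.

\begin{corollary}
For all $n,r\geq1$ and $k\geq2$,
\[
\RT^n_{k+1}\nleq_{soc}(\RT^n_k)^\omega,\qquad
\RT^{n+1}_2\nleq_{soc}\prod_{\ell\geq2}\RT^n_\ell,\qquad
(\RT^n_k)^{r+1}\nleq_{soc}(\RT^n_{k^2-1})^r.
\]
In particular the three questions above have negative answers.
\end{corollary}

\medskip
\noindent\textbf{The complexity of a witness.}
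Against finite products of partitions, any random instance is a witness. Here \emph{random} means Martin-L\"of random for the uniform measure on $(\prod_ik_i)^\omega$.

\begin{theorem}\label{random}
Suppose $J$ is finite, all arities are $1$, and there is no packing of $\sP$ into $\sQ$. Then no random $\sP$ instance is encoded by a $\sQ$ instance. In particular every random $(k+1)$-coloring witnesses $\RT^1_{k+1}\nleq_{soc}(\RT^1_k)^{<\omega}$, so there is a low witness.
\end{theorem}

Against infinite products a witness cannot be hyperarithmetic, and we can say exactly which colorings are witnesses.

\begin{theorem}\label{exact}
Let $C:\omega\to k$ and $\ell\geq2$. Some $(\RT^1_\ell)^\omega$ instance encodes $C$ if and only if there are colors $a_0,\dots,a_{\ell-1}<k$ and hyperarithmetic functions $h_0,\dots,h_{\ell-1}$ such that for every $x$,
\[
\min_{c<\ell}h_c(x)\geq x\quad\text{and}\quad C(h_c(x))=a_c\text{ for some }c<\ell.
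\]
\end{theorem}

\medskip
\noindent\textbf{Related literature.}
Hirschfeldt and Jockusch \cite{HJ} and Patey \cite{Patey} proved $\RT^1_{k+1}\nleq_{soc}\RT^1_k$. Dzhafarov, Patey, Solomon and Westrick \cite{DPSW} replaced the right side by stable Ramsey's theorem for pairs and $k$ colors, using tree labeling. Our Lemma \ref{forcing} is a form of their method in which labels are assigned along an ultrafilter.

For computable reducibility, Patey \cite{Patey} proved $\RT^n_{k+1}\nleq_c\RT^n_k$ for $n\geq2$. Cervelle, Gaudelier and Levy Patey \cite{CGP} extended Liu's technique to get $\RT^n_3\nleq_c(\RT^n_2)^{<\omega}$ for $n\geq2$. The forcing of section \ref{secbasis}, and its reduction to a cross constraint basis theorem, come from \cite{Liu}. We prove our basis theorem by a different, probabilistic argument, and our proofs use no result of \cite{Liu} or \cite{CGP}.

Products in the Weihrauch degrees are studied in \cite{BR,DGHPP}. Goto \cite{Goto} recently classified the Borel--Tukey morphisms between single homogeneity relations. There the encoding instance is a Borel function of the encoded one and the decoding map is fixed. A soc-reduction need satisfy neither restriction.

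\medskip
\noindent\textbf{Organization.}
Section \ref{secpack} turns a packing into a reduction. Section \ref{secweak} proves (c)$\Rightarrow$(a). Section \ref{secbasis} proves (d)$\Rightarrow$(a) and Theorem \ref{random}, and is independent of section \ref{secweak}. Since (b) trivially implies (c) and (d), this gives Theorem \ref{main}. Section \ref{secinf} contains the proof of Theorem \ref{exact} and two questions.

\medskip
\noindent\textbf{Notations.}
An integer $N$ is identified with $\{0,\dots,N-1\}$, and a finite set with its increasing enumeration. For a string $t\in\omega^{<\omega}$, $|t|$ is its length, $tx$ is its extension by $x$, and $\preceq$ is the prefix relation. We write $U\subseteq^*V$ if $U\setminus V$ is finite. The $e$-th set c.e.\ in an oracle $g$ is $W_e^g$; a computation that queries beyond a finite oracle diverges. We put $K=\prod_{i\in I}k_i$, as a set of tuples, and identify a $K$-valued coloring $C$ with its tuple of components $(C_i)_{i\in I}$.

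\section{Packing the colors}\label{secpack}

The content of the positive direction is that factors of lower arity cost nothing. Brattka and Rakotoniaina \cite{BR} absorb such factors uniformly, at the price of one extra color.

\begin{proposition}
If there is a packing $\pi$ of $\sP$ into $\sQ$, then $\sP\leq_{sc}\sQ$.
\end{proposition}

\begin{proof}
Use constant colorings for $j$ outside the range of $\pi$. Fix one of the finitely many other $j$, and let $m=m_j$. Merge the colorings of arity $m$ sent to $j$ into one product coloring $C:[\omega]^m\to\ell_j$, constant if there are none. If nothing else is sent to $j$, use $C$. Otherwise add dummy last arguments to the remaining colorings, and merge them into one coloring $D$ of $[\omega]^{m-1}$ by finitely many integers. Define
\[
f(x_1,\dots,x_m)=
\begin{cases}
0&\text{if }D(x_1,\dots,x_{m-1})<D(x_2,\dots,x_m),\\
1&\text{if }D(x_1,\dots,x_{m-1})>D(x_2,\dots,x_m),\\
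C(x_1,\dots,x_m)&\text{otherwise.}
\end{cases}
\]
Let $G$ be infinite and $f$-homogeneous. If its color is not $1$, then $D$ never decreases under a shift $(x_1,\dots,x_{m-1})\mapsto(x_2,\dots,x_m)$ within $G$. Take $\bar x$ maximizing $D$ on $[G]^{m-1}$. Every tuple of $G$ above $\bar x$ is reached from $\bar x$ by $m-1$ shifts, so $D$ is constant on a tail of $G$. If the color is $1$, argue with the minimum instead. On this tail $f=C$, so the tail is homogeneous for all colorings sent to $j$.
\end{proof}

Now suppose there is no packing, and let $n=\max_in_i$. Then $m_j\leq n$ for all $j$, since otherwise a constant map is a packing. Put
\[
\ell_j^*=\ell_j\ \text{ if }m_j=n,\qquad \ell^*_j=1\ \text{ if }m_j<n.
\]
Discard the factors of $\sP$ of arity less than $n$; this only weakens $\sP$. For the remaining index set, still called $I$,
\begin{equation}\label{overflow}
\text{for every }\pi:I\to J\text{ there is a }j\text{ with }\prod_{\pi(i)=j}k_i>\ell_j^*.
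\end{equation}
Indeed, a counterexample $\pi$ would use only factors of arity $n$, and sending the discarded factors to one of them would give a packing.

We regard a coloring of arity $m_j<n$ as a coloring of $[\omega]^n$ that ignores its \emph{first} $n-m_j$ arguments. This is harmless: deleting the first $n$ elements of every set in a solution of the padded instance gives a solution of the original one.

\section{Weakness of a countable product}\label{secweak}

In this section we prove (c)$\Rightarrow$(a), in the following form.

\begin{theorem}\label{soc}
Assume \eqref{overflow}. There is a coloring $C:[\omega]^n\to K$ that is encoded by no $\sQ$ instance.
\end{theorem}

Here is the plan. Given a generic $C$ and an arbitrary $\sQ$ instance, we take limits along a filter $n-1$ times, until all colorings are unary. The filter is chosen after the $\sQ$ instance, in such a way that the limits of $C$ remain generic enough. A color class is called small if a hyperarithmetic function maps it into one color of the last limit of $C_i$. Counting gives an $i$ for which every factor of $\sQ$ has a class that is not small. A forcing construction then shows that these classes, even taken together, do not encode $C_i$.

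\subsection{An ultrafilter of hyperarithmetic sets}
A relation $\Theta(U,x,y)$, on infinite $U\subseteq\omega$ and integers $x,y$, is \emph{monotone} if $\Theta(U,x,y)$ and $U'\subseteq^*U$ imply $\Theta(U',x,y)$. The next lemma is an effective accept-or-reject argument in the style of Galvin and Prikry \cite{GP}.

\begin{lemma}\label{ultra}
There is a nonprincipal ultrafilter $\cU$ on the algebra of hyperarithmetic sets such that for every monotone $\Pi^1_1$ relation $\Theta$, some $U\in\cU$ satisfies one of the following.
\begin{enumerate}[\rm(i)]
\item There is a hyperarithmetic $h$ with $\Theta(U,x,h(x))$ for all $x\in U$.
\item $\Theta(U',x,y)$ fails for all $U'\in\cU$, $x\in U$ and $y\in\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build infinite hyperarithmetic sets $\omega=U_0\supseteq U_1\supseteq\cdots$ generating $\cU$. At step $e$ we treat the $e$-th of the countably many relations $\Theta$.

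Suppose there is an infinite hyperarithmetic $U\subseteq U_e$ such that $\Theta(U',x,y)$ fails for all infinite hyperarithmetic $U'\subseteq U$, all $x\in U$ and all $y$. Put $U_{e+1}=U$. Then (ii) holds by monotonicity.

Otherwise, for every $\Delta^1_1$ code of an infinite $V\subseteq U_e$ there are $x\in V$, $y$, and a code of an infinite $V'\subseteq V\cap(x,\infty)$ with $\Theta(V',x,y)$. This is a $\Pi^1_1$ relation between integers, so it is uniformized by a partial function with $\Pi^1_1$ graph (see \cite{Sacks}). Iterate this function, starting from a code of $V_0=U_e$. We get a sequence of $x_s$, $y_s$ and codes of $V_{s+1}$, which is total with $\Pi^1_1$ graph, hence hyperarithmetic. Put $U_{e+1}=\{x_s:s\in\omega\}$. As $U_{e+1}\subseteq^*V_{s+1}$ for all $s$, (i) holds with $h(x_s)=y_s$.

For hyperarithmetic $S$, the relation ``$x\in S$'' shows that $\cU$ contains $S$ or its complement.
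\end{proof}

Fix such a $\cU$. Let $\cH$ be the countable set of hyperarithmetic $h:\omega\to\omega$ such that $\{x:h(x)\geq N\}\in\cU$ for all $N$. A hyperarithmetic function outside $\cH$ is constant on a member of $\cU$. From now on, a \emph{filter} is a proper, countably generated filter on $\omega$ containing $\cU$. A set is \emph{$\cF$-positive} if it meets every member of the filter $\cF$.

\begin{definition}
Let $\cF$ be a filter.
\begin{enumerate}
\item Let $u\geq1$. A coloring $C'$ of $[\omega]^u$ is the \emph{strong limit} of a coloring $C$ of $[\omega]^{u+1}$ along $\cF$ if for all $\bar y\in[\omega]^u$ and all $h\in\cH$,
\[
\{x:h(x)>\max\bar y\text{ and }C(\bar y,h(x))=C'(\bar y)\}\in\cF.
\]
\item A set $A\subseteq\omega$ is \emph{small} for a coloring $C'$ of $\omega$ if there are $F\in\cF$ and $h\in\cH$ such that $C'\circ h$ is constant on $A\cap F$.
\end{enumerate}
\end{definition}

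In (2) the set $A\cap F$ may be empty, so a set that is not small is $\cF$-positive.

\subsection{The forcing lemma}
In the next lemma no effectiveness is assumed of the filter, the colorings or the sets.

\begin{lemma}\label{forcing}
Let $\cF$ be a filter. For $1\leq u\leq n$ let $C^u:[\omega]^u\to k$, where $C^u$ is the strong limit of $C^{u+1}$ for $u<n$. Let $A_0,A_1,\dots$ be sets that are not small for $C^1$, and let $F_t\in\cF$ for $t\in\omega^{<\omega}$. Then there is a $g\in\omega^\omega$, with $g(v)\in A_v\cap F_{g\upharpoonright v}$ for all $v$, that computes no infinite $C^n$-homogeneous set.
\end{lemma}

\begin{proof}
We use a variant of Laver forcing. A \emph{condition} is a pair $(s,T)$, where $T$ is a tree of extensions of $s$ with root $s$, such that for every $t\in T$ there is an $F\in\cF$ with $tx\in T$ for all $x\in A_{|t|}\cap F$. An \emph{extension} is a condition with a smaller tree. Every node has a successor, and the part of $T$ above any node is a condition. We start with the tree of all $t$ such that $t(v)\in A_v\cap F_{t\upharpoonright v}$ for all $v<|t|$.

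Fix a condition $(s,T)$, an index $e$ and a color $a$. It suffices to find an extension along all of whose paths $g$, the set $W_e^g$ is finite or is not $C^n$-homogeneous in color $a$. The union of the roots of a descending sequence, with growing roots and treating every $(e,a)$, is then the desired $g$. If some $W^t_e$ with $t\in T$ is not homogeneous in color $a$, we move the root to $t$. So assume that
\begin{equation}\label{hom}
C^n\text{ has value }a\text{ on }[W_e^t]^n\text{ for all }t\in T.
\end{equation}

For infinite $U$, let $\cl_U(y)$ be the least set of strings that contains every $t$ with $y\in W_e^t$, and contains $t$ whenever it contains $tx$ for all but finitely many $x\in U$. The relation $t\in\cl_U(y)$ is $\Pi^1_1$ and is preserved when $U$ is replaced by an infinite $U'\subseteq^*U$. The set of \emph{labels} of $t$ is
\[
\Lambda(t)=\{y:t\in\cl_U(y)\text{ for some }U\in\cU\}\supseteq W_e^t.
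\]
If $t\in\cl_U(y)$, then $tx\in\cl_U(y)$ for all but finitely many $x\in U$. Unless $y\in W_e^t$, all but finitely many of these $tx$ have smaller rank than $t$ in the inductive definition.

Let $t\in T$ and let $Y\subseteq\Lambda(t)$ be finite. One $U\in\cU$ serves all $y\in Y$, so
\begin{equation}\label{persist}
Y\subseteq\Lambda(tx)\text{ for all }x\text{ in some member of }\cU.
\end{equation}
Since every $A_v$ is $\cF$-positive, we can also move up in $T$ while lowering all the nonzero ranks, until we reach a $t'$ with $Y\subseteq W_e^{t'}$. By \eqref{hom}, the following therefore holds for $u=n$:
\begin{equation}\label{level}
C^u\text{ has value }a\text{ on }[\Lambda(t)]^u\text{ for all }t\in T.
\end{equation}

Call $t$ \emph{active} if there are $h\in\cH$ and $U\in\cU$ with $h(x)\in\Lambda(t)\cup\Lambda(tx)$ for all $x\in U$.

\begin{claim}\label{inactive}
If $t$ is not active, then $\Lambda(t)$ is finite, and $\Lambda(tx)=\Lambda(t)$ for all $x$ in some member of $\cU$.
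\end{claim}

\begin{proof}
Apply Lemma \ref{ultra} to the relation ``$y\geq x$ and $t\in\cl_U(y)$''. Alternative (i) would make $t$ active. So (ii) holds, and $\Lambda(t)$ is finite.

Hence ``$y\notin\Lambda(t)$ and $tx\in\cl_U(y)$'' is a monotone $\Pi^1_1$ relation. Suppose (i) holds for it, with $U$ and $h$. As $t$ is not active, $h\notin\cH$, so $h$ has a constant value $y\notin\Lambda(t)$ on some $U'\subseteq U$ in $\cU$. Then $t\in\cl_{U'}(y)$, a contradiction. So (ii) holds, that is, $\Lambda(tx)\subseteq\Lambda(t)$ on a member of $\cU$. The other inclusion is \eqref{persist}.
\end{proof}

\textbf{Case 1.} For some $t\in T$, no $t'\succeq t$ in $T$ with $\Lambda(t')=\Lambda(t)$ is active.

Let $T'$ consist of those $t'\succeq t$ in $T$ such that $\Lambda$ is constant on the nodes from $t$ to $t'$. By Claim \ref{inactive}, $(t,T')$ is a condition and $\Lambda(t)$ is finite. Every path $g$ satisfies $W_e^g\subseteq\Lambda(t)$, so this is the desired extension.

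\textbf{Case 2.} Every $t\in T$ has an active extension $t'\in T$ with $\Lambda(t')=\Lambda(t)$.

We show that this is impossible. Suppose \eqref{level} holds for some $u\geq1$. Let $t\in T$ and $\bar y\in[\Lambda(t)]^{u-1}$. Take such a $t'$, with witness $h$. There is an $F\in\cF$ such that every $x\in A_{|t'|}\cap F$ satisfies
\[
t'x\in T,\quad \bar y\subseteq\Lambda(t'x),\quad h(x)\in\Lambda(t')\cup\Lambda(t'x),\quad h(x)\text{ lies above }\bar y.
\]
For these $x$, \eqref{level} gives $C^u(\bar y,h(x))=a$. If $u\geq2$, then $C^{u-1}(\bar y)=a$, because $C^{u-1}$ is the strong limit of $C^u$ and $A_{|t'|}$ is $\cF$-positive. So \eqref{level} descends from $u=n$ to $u=1$. For $u=1$ the tuple $\bar y$ is empty, and we have shown that $A_{|t'|}$ is small for $C^1$, a contradiction.
\end{proof}

\subsection{Lowering the arity}
Let $C:[\omega]^u\to K$ with $u\geq1$. A \emph{pattern} for $C$ consists of a length $N$ and a map $\rho:[N]^{u-1}\to K$. When $u=1$, this map is just one color. For finite $H\subseteq\cH$, let
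\[
E_C(\rho,H)=\{x:h(x)\geq N\text{ and }C(\bar y,h(x))=\rho(\bar y)\text{ for all }h\in H,\ \bar y\in[N]^{u-1}\},
\]
where $h(x)\geq N$ is required for all $h\in H$ even if $[N]^{u-1}$ is empty. Say $C$ is \emph{rich} for a filter $\cF$ if all the sets $E_C(\rho,H)$ are $\cF$-positive.

There is a rich coloring of every arity for the filter generated by $\cU$. Indeed, there are countably many triples $(U,\rho,H)$. Given a finite part of $C$, choose $x\in U$ with all $h(x)$, $h\in H$, larger than $N$ and than every integer used so far. Then set $C(\bar y,h(x))=\rho(\bar y)$ for all relevant $\bar y$ and $h$.

\begin{lemma}\label{lower}
Let $u\geq2$, let $C:[\omega]^u\to K$ be rich for $\cF$, and let $\mathcal S$ be a countable family of subsets of $\omega$. There is a filter $\cF'\supseteq\cF$ such that
\begin{enumerate}[\rm(1)]
\item $\cF'$ contains $S$ or its complement, for each $S\in\mathcal S$;
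\item $C$ has a strong limit $C'$ along $\cF'$;
\item $C'$ is rich for $\cF'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By analogy with the good pairs of \cite{Liu}, call a pair $(\rho,B)$, with $B\subseteq\omega$, \emph{good} if $B\cap E_C(\rho',H)$ is $\cF$-positive for all patterns $\rho'$ extending $\rho$ and all finite $H\subseteq\cH$. The empty pattern together with $\omega$ is good. Goodness is preserved by extending $\rho$, and by intersecting $B$ with a member of $\cF$. It is also preserved by intersecting $B$ with $E_C(\rho,H)$, since
\[
E_C(\rho',H\cup H')\subseteq E_C(\rho,H)\cap E_C(\rho',H').
\]

We build good pairs $(\rho_s,B_s)$ with $\rho_s$ increasing and $B_s$ decreasing. The sets $B_s$ will generate $\cF'$, and $C'$ will be $\bigcup_s\rho_s$. Each of the following countably many tasks is performed infinitely often on the current pair $(\rho,B)$.

For (1), let $S\in\mathcal S$. If $(\rho,B\cap S)$ is good, pass to it. Otherwise there are $\rho'$ extending $\rho$, a finite $H$ and $F\in\cF$ such that $B'=B\cap E_C(\rho',H)\cap F$ is disjoint from $S$. Pass to the good pair $(\rho',B')$.

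For (2) and for $\cF'\supseteq\cF$, let $H\subseteq\cH$ be finite and let $F$ belong to a fixed countable base of $\cF$. Lengthen $\rho$, and then intersect $B$ with $F\cap E_C(\rho,H)$.

For (3), let $\sigma:[N]^{u-2}\to K$ and let $H\subseteq\cH$ be finite. Since $B$ is $\cF$-positive, it contains an $x$ such that every $h(x)$, $h\in H$, exceeds both $N$ and the length of $\rho$. Extend $\rho$ so that $\rho(\bar y,h(x))=\sigma(\bar y)$ for all $\bar y\in[N]^{u-2}$ and $h\in H$. Then $x\in B\cap E_{C'}(\sigma,H)$. As this is done infinitely often, $E_{C'}(\sigma,H)$ meets every $B_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{soc}]
Let $C^n=C$ be rich for the filter generated by $\cU$. Let $(f_j^n)_{j\in J}$ be any $\sQ$ instance, padded to arity $n$. Apply Lemma \ref{lower} successively for $u=n,\dots,2$, with $\mathcal S$ consisting of the sets $\{x>\max\bar x:f_j^u(\bar x,x)=c\}$. At each step let $f_j^{u-1}(\bar x)$ be the color $c$ whose set enters the filter. We end with a filter $\cF$ and colorings $C^u,f^u_j$ such that $C^1$ is rich for $\cF$ and, for $1\leq u<n$:
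\begin{itemize}
\item $C^u$ is the strong limit of $C^{u+1}$ along $\cF$;
\item $\{x:f_j^{u+1}(\bar x,x)=f_j^u(\bar x)\}\in\cF$ for all $j$ and $\bar x\in[\omega]^u$.
\end{itemize}
If $m_j<n$, then no $f^u_j$ depends on its first argument, so $f^1_j$ is constant. Thus $f_j^1$ always takes at most $\ell_j^*$ values.

\begin{claim}
There are $i\in I$ and colors $c_j$, $j\in J$, such that no set $(f^1_j)^{-1}(c_j)$ is small for $C^1_i$.
\end{claim}

\begin{proof}
Otherwise, for each $i$ there is a $\pi(i)\in J$ such that all color classes of $f^1_{\pi(i)}$ are small for $C^1_i$. Take $j$ as in \eqref{overflow}, and let $I'=\pi^{-1}(j)$. There are $F\in\cF$ and, for each value $c$ of $f_j^1$ and each $i\in I'$, a function $h_{c,i}\in\cH$ and a color $a_{c,i}$ such that
\[
x\in F\text{ and }f^1_j(x)=c\quad\text{imply}\quad C^1_i(h_{c,i}(x))=a_{c,i}.
\]
There are fewer than $\prod_{i\in I'}k_i$ values $c$. So some $\ba\in K$ differs on $I'$ from every tuple $(a_{c,i})_{i\in I'}$. By richness there is an $x\in F$ with $C^1(h_{c,i}(x))=\ba$ for all $c$ and $i$. Taking $c=f_j^1(x)$ gives a contradiction.
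\end{proof}

Let $v\mapsto j(v)$ be a computable map from $\omega$ to $J$ that takes every value infinitely often. Let $A_v$ be the class of color $c_{j(v)}$ of $f^1_{j(v)}$. For a string $t$ and $j=j(|t|)$, let $F_t\in\cF$ be the set of $x$ above all entries of $t$ such that $f_j^{u+1}(\bar x,x)=f_j^u(\bar x)$ for all $1\leq u<n$ and all $u$-element sets $\bar x$ of entries of $t$.

Lemma \ref{forcing} gives a $g$ that computes no infinite $C_i$-homogeneous set. It is increasing, so it computes the sequence of sets $G_j=\{g(v):j(v)=j\}$. For $x_1<\dots<x_n$ in $G_j$,
\[
f^n_j(x_1,\dots,x_n)=f_j^{n-1}(x_1,\dots,x_{n-1})=\dots=f_j^1(x_1)=c_j.
\]
So $(G_j)_{j\in J}$ is a solution that computes no solution of $C$.
\end{proof}

\section{Basis theorem with cross constraint and randomness}\label{secbasis}

In this section $J=r$ is finite and \eqref{overflow} is assumed. We write $\ell_j$ for $\ell_j^*$, so $\ell_j=1$ is allowed. Put $L=\prod_{j<r}\ell_j$ and $d=|I|$, and let $\lambda$ be the uniform measure on $K^\omega$. Our objective is the following theorem. Its case (A), with $Z=\emptyset$, gives Theorem \ref{random}.

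\begin{theorem}\label{pairs}
Let $C\in K^\omega$ be $Z$-random, and let $f_j:[\omega]^2\to\ell_j$ for $j<r$. Suppose that either
\begin{enumerate}[\rm(A)]
\item every $f_j$ depends only on its first argument, or
\item every $f_j$ is $Z$-computable.
\end{enumerate}
Then $(f_j)_{j<r}$ has a solution $\vec G$ such that $Z\oplus\vec G$ computes no solution of $(C_i)_{i\in I}$.
\end{theorem}

The theorem reduces to the following basis theorem, which is proved in section \ref{subbasis}.

\begin{lemma}\label{basis}
Let $C\in K^\omega$ be $Z$-random. Let $Q\subseteq K^\omega\times L^\omega$ be a $\Pi_1^{0,Z}$ class whose projection on $K^\omega$ has positive measure, and let $\ba_\bc\in K$ for each $\bc\in L$. There are $\bc\in L$, $i\in I$ and $(X,Y),(X',Y')\in Q$ such that
\begin{enumerate}[\rm(1)]
\item $X_i(y)=X'_i(y)=\ba_\bc(i)$ for only finitely many $y$;
\item for each $j<r$, $Y_j(x)=Y_j'(x)=\bc(j)$ for infinitely many $x$;
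\item $C$ is random relative to $Z\oplus X\oplus Y\oplus X'\oplus Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{pairs}]
A \emph{reservoir} is a tuple $\vec S=(S_j)_{j<r}$ of infinite sets such that $C$ is $Z\oplus\vec S$-random. Inclusions and unions of tuples are taken componentwise. In case (B), call a tuple $\vec E$ of finite sets \emph{$\bc$-admissible} if each $f_j$ has value $\bc(j)$ on $[E_j]^2$. In case (A), every tuple of finite sets is $\bc$-admissible. In both cases admissibility is decidable in $Z$.

We first arrange that
\begin{equation}\label{large}
\begin{gathered}
\text{for every }\bc,\text{ every reservoir contains $\bc$-admissible tuples}\\
\text{all of whose components are arbitrarily large.}
\end{gathered}
\end{equation}
Only case (B) needs an argument. Work below a reservoir minimizing $\sum_j|f_j([S_j]^2)|$, and delete the unused colors. This preserves \eqref{overflow}, and now every reservoir uses every color. Suppose the homogeneous subsets of color $c$ of some $S_j$ have bounded size. Let $v$ be least such that some infinite $Z\oplus\vec S$-computable $S\subseteq S_j$ has no such subset of size $v$; then $v\geq3$. By the choice of $v$, each $x\in S$ has only finitely many $x'>x$ in $S$ with $f_j(x,x')=c$. A greedy search then gives an infinite $Z\oplus\vec S$-computable subset of $S$ omitting $c$, a contradiction.

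A \emph{condition} is a tuple $((\vec F^\bc)_{\bc\in L},\vec S)$, where $\vec S$ is a reservoir, each $F_j^\bc$ is a finite set below $S_j$, and $f_j(x,x')=\bc(j)$ whenever $x\in F_j^\bc$ and $x<x'\in F_j^\bc\cup S_j$. An \emph{extension} shrinks each $S_j$ and adds to each $F^\bc_j$ only elements of the old $S_j$.

Tuples of sets are given to oracle machines by the increasing enumerations of their components. A \emph{requirement} is a pair $((e_i)_{i\in I},\ba)$ with $\ba\in K$. A condition \emph{forces it on side} $\bc$ if for some $i$, one of the following holds.
\begin{enumerate}[(F1)]
\item $W_{e_i}^{Z\oplus\vec F^\bc}$ contains a $y$ with $C_i(y)\neq\ba(i)$.
\item One finite set contains $W_{e_i}^{Z\oplus(\vec F^\bc\cup\vec E)}$ for all $\bc$-admissible $\vec E\subseteq\vec S$.
\end{enumerate}

\begin{claim}
Given a condition and a requirement $((e_{\bc,i})_i,\ba_\bc)$ for each $\bc\in L$, there are a $\bc$ and an extension forcing the $\bc$-th requirement on side $\bc$.
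\end{claim}

\begin{proof}
For $Y\in L^\omega$, read $Y_j$ as a coloring of $S_j$ through its increasing enumeration. Let $Q$ be the $\Pi_1^{0,Z\oplus\vec S}$ class of all $(X,Y)$ such that for every $\bc$, every $\bc$-admissible $\vec E\subseteq\vec S$ with $E_j\subseteq Y_j^{-1}(\bc(j))$ for all $j$, and every $i$,
\[
W_{e_{\bc,i}}^{Z\oplus(\vec F^\bc\cup\vec E)}\subseteq X_i^{-1}(\ba_\bc(i)).
\]
For $x\in S_j$, let $D_j(x)$ be the limit of $f_j(x,\cdot)$ along a fixed nonprincipal ultrafilter on $S_j$.

\textbf{Case 1.} $(C,D)\notin Q$.

Take $\bc$ and $\vec E$ witnessing this. Add $\vec E$ to $\vec F^\bc$. Replace $S_j$ by the set of $x'\in S_j$ above $E_j$ with $f_j(x,x')=\bc(j)$ for all $x\in E_j$. This set belongs to the ultrafilter, and it is $Z\oplus\vec S$-computable; in case (A) it is a tail of $S_j$. We get an extension satisfying (F1).

\textbf{Case 2.} $(C,D)\in Q$.

The projection of $Q$ is a $\Pi_1^{0,Z\oplus\vec S}$ class containing $C$, so it has positive measure. Apply Lemma \ref{basis} relative to $Z\oplus\vec S$. Replace $S_j$ by the set where $Y_j$ and $Y_j'$ both equal $\bc(j)$. By (2) and (3) this gives a reservoir. By (1) and the definition of $Q$, (F2) holds.
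\end{proof}

Build a descending sequence of conditions treating every $L$-indexed tuple of requirements. There is a side $\bc$ on which every requirement is forced at some stage, since otherwise one counterexample from each side would form an untreated tuple. Let $G_j$ be the union of the sets $F^\bc_j$ along the sequence.

Consider a requirement whose machines enumerate $\omega$ once every component of the oracle has $v$ elements, and nothing before. By \eqref{large} it cannot be forced by (F2), so it is forced by (F1), and $|G_j|\geq v$ for all $j$. Hence $\vec G$ is a solution. A solution of $(C_i)_i$ computable from $Z\oplus\vec G$ would give a requirement that is never forced on side $\bc$.
\end{proof}

We pass to higher arities as in \cite{Patey}. We use the standard consequence of the Erd\H os--Rado tree construction (see \cite{Jockusch}): for an $X$-computable finite coloring of $[\omega]^{u+1}$, every PA degree over $X'$ computes an infinite set on which the coloring does not depend on its last argument.

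\begin{proof}[Proof of {\rm(d)$\Rightarrow$(a)} in Theorem \ref{main}]
Suppose there is no packing, and normalize as in section \ref{secpack}, so that $n\geq2$. Let $Z_0=\emptyset$. By the low basis theorem choose $Z_{u+1}$ of PA degree over $Z_u'$ with $Z_{u+1}'\equiv_TZ_u''$. Put $Z=Z_{n-2}$, so that $Z'\equiv_T\emptyset^{(n-1)}$.

Take a $Z$-random $C\leq_TZ'$. By the limit lemma there are computable $g_i:[\omega]^n\to k_i$ with
\[
C_i(y)=\lim_{x_2}\cdots\lim_{x_n}g_i(y,x_2,\dots,x_n).
\]
Every solution of $(g_i)_i$ is a solution of $(C_i)_i$.

Let $(f_j)_j$ be a computable $\sQ$ instance, padded to arity $n$. Applying the fact above $n-2$ times to the product coloring, we get an infinite $Z$-computable set on which every $f_j$ depends only on its first two arguments. Those with $m_j<n$ then depend only on the second argument, so they are constant on an infinite $Z$-computable subset. Identify this subset with $\omega$ and apply case (B) of Theorem \ref{pairs}. We get a solution of $(f_j)_j$ that computes no solution of $(g_i)_i$.
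\end{proof}

The instance $(g_i)_i$ does not depend on $\sQ$. So we also get $\RT^n_{k+1}\nleq_c(\RT^n_k)^{<\omega}$ for all $n,k\geq2$.

\subsection{Combinatorial lemmas}
The two members in Lemma \ref{basis} will be chosen at random. A random set is \emph{binomial of density} $q$ if it contains each point independently with probability $q$.

Let $\Omega$ be a standard probability space carrying independent binomial sets $\Xi_i\subseteq\omega$ of density $1/k_i$, for $i\in I$. Using fresh independent coins, enlarge each $\Xi_i$ to a binomial set $R_i$ of density $1/2$: a point outside $\Xi_i$ stays outside $R_i$ with probability $k_i/(2k_i-2)$. The $R_i$ are independent, and they are also conditionally independent given the point of $\Omega$.

\begin{definition}
The \emph{$i$-coupling} is the following random pair $(\xi,\xi')\in\Omega^2$. Choose $R\subseteq\omega$ uniformly. Then choose $\xi$ and $\xi'$ independently, from the conditional distributions on $\Omega$ given $R_i=R$ and given $R_i=\omega\setminus R$ respectively.
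\end{definition}

Both $\xi$ and $\xi'$ have the original distribution, and $\Xi_i(\xi)\cap\Xi_i(\xi')=\emptyset$ almost surely. We need that some $i$-coupling nevertheless makes certain other sets intersect.

\begin{lemma}\label{coupling}
There are an integer $M$ and a rational $\delta>0$, depending only on $(k_i)_i$ and $(\ell_j)_j$, with the following property. For $j<r$, let $A_j\subseteq M$ be a binomial set of density $1/\ell_j$ defined on $\Omega$. The $A_j$ may depend arbitrarily on each other and on the $\Xi_i$. Then for some $i$, the $i$-coupling satisfies
\[
\Pr[A_j(\xi)\cap A_j(\xi')\neq\emptyset\text{ for all }j<r]\geq\delta.
\]
\end{lemma}

We prepare the proof with two lemmas. The first is a hypercontractive inequality of the kind studied by Ahlswede and G\'acs \cite{AG}. Write $T_ig=\mathbb E[g(R_i)\mid\Xi_i]$.

\begin{lemma}\label{hc}
Let $b=1$ if $k_i=2$, and let $1<b<\log_2k_i$ otherwise. For all sufficiently large $p$, we have $\|T_ig\|_p\leq\|g\|_{p/b}$ for every bounded measurable $g\geq0$.
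\end{lemma}

\begin{proof}
If $k=k_i=2$, then $T_i$ is the identity, so let $k\geq3$. Since $p\geq p/b\geq1$, the inequality passes from one coordinate to finite products by Minkowski's inequality, and to infinite products by approximation. So consider one coordinate.

Put $q=1/k$, $\tau=k/(2k-2)<1$, $\eps=b/p$, $z_0=g(0)^{p/b}$ and $z_1=g(1)^{p/b}$. We must show that
\begin{equation}\label{twopoint}
\Big(\frac{z_0+z_1}2\Big)^b-qz_1^b-(1-q)\big(\tau z_0^\eps+(1-\tau)z_1^\eps\big)^{b/\eps}\geq0
\end{equation}
for small $\eps$. By homogeneity we may take $z_0+z_1=2$. For every $\eps$, the left side and its first derivative vanish at $z_0=z_1$. As $\eps\downarrow0$, it increases to
\[
\Big(\frac{z_0+z_1}2\Big)^b-qz_1^b-(1-q)z_0^{b\tau}z_1^{b(1-\tau)}.
\]
The convergence is uniform by Dini's theorem, and holds with two derivatives near $z_0=z_1$. So it suffices that the limit is positive for $z_0\neq z_1$ and has positive second derivative at $z_0=z_1$.

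Positivity is clear for $z_1=0$. Otherwise rescale to $z_1=1$, and consider $\phi(z)=(\frac{1+z}2)^b-q-(1-q)z^{b\tau}$. We have
\[
\phi'(z)=\frac b2\Big[\Big(\frac{1+z}2\Big)^{b-1}-z^{b\tau-1}\Big].
\]
So $\phi'(e^v)$ has the sign of the convex function $\chi(v)=(b-1)\log\frac{1+e^v}2-(b\tau-1)v$. Here $\chi(0)=0$ and $\chi'(0)=\frac12(1-\frac b{k-1})>0$. Hence $\phi''(1)=\frac b2\chi'(0)>0$, and $\phi$ is strictly increasing on $[1,\infty)$. On $[0,1]$ it is strictly decreasing, possibly after an initial increase. Since $\phi(0)=2^{-b}-q>0$ and $\phi(1)=0$, it is positive for all $z\neq1$.
\end{proof}

Given $\eta>0$, say that $H\subseteq M$ \emph{covers} $A\subseteq M$ if $|H|\leq M/2$ and $|A\setminus H|\leq\eta M$.

\begin{lemma}\label{cover}
There is an $\eta>0$ such that for every $\eps>0$ and all sufficiently large $M$, the following holds for every $\Omega$ and all $A_j$ as in Lemma \ref{coupling}. If $I'\subseteq I$ satisfies $\prod_{i\in I'}k_i>\ell_j$, and $H_i$ is a measurable function of $R_i$ with $H_i\subseteq M$ and $|H_i|\leq M/2$, then
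\[
\Pr[H_i\text{ covers }A_j\text{ for all }i\in I']\leq\eps.
\]
\end{lemma}

\begin{proof}
There are finitely many pairs $(I',j)$, and decreasing $\eta$ preserves the conclusion, so we treat one pair. Put $\beta=1/\ell_j$. Choose $b_i$ as in Lemma \ref{hc} such that $b=\sum_{i\in I'}b_i$ satisfies $2^b>\ell_j$. Choose $p\geq b$ large enough for all of them.

Let $S=A_j\cap\bigcap_{i\in I'}H_i$. For $w\subseteq M$ of size $t$, let $g_i(R_i)$ be the indicator of $w\subseteq H_i$. By H\"older's inequality, the independence of the $\Xi_i$, and Lemma \ref{hc},
\[
\Pr[w\subseteq S]=\mathbb E\Big[1_{w\subseteq A_j}\prod_{i\in I'}T_ig_i\Big]\leq\beta^{t(1-1/p)}\prod_{i\in I'}\Pr[w\subseteq H_i]^{b_i/p}.
\]
The average of $\Pr[w\subseteq H_i]$ over $w$ is at most $2^{-t}$. Since $\sum b_i/p\leq1$, averaging over $w$ and using H\"older's inequality again gives
\[
\mathbb E\Big[\tbinom{|S|}t\big/\tbinom Mt\Big]\leq(\theta\beta)^t,\qquad\text{where }\theta=(\ell_j2^{-b})^{1/p}<1.
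\]

Choose $\eta$ so that $\beta'=\beta-(d+2)\eta>\theta\beta$. Suppose every $H_i$ covers $A_j$ and $|A_j|\geq(\beta-\eta)M$. If $M\geq t/\eta$, then $|S|-t\geq\beta'M$, so the ratio above is at least $(\beta')^t$. By Markov's inequality, the probability in the lemma is at most
\[
(\theta\beta/\beta')^t+\Pr[|A_j|<(\beta-\eta)M].
\]
Choose $t$ large, and then $M$ large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coupling}]
Take $\eta$ from Lemma \ref{cover}, an integer $u\geq1/\eta$, and $\zeta=4^{-d}/(2d)$. Choose an integer $N$ with
\[
r\big((u+1)/N\big)^{1/u}\leq\zeta^2/2.
\]
Then choose $\eps$ with $(rN)^d\eps<4^{-d}/2$, and $M$ as in Lemma \ref{cover}.

For each $i$, $j$ and $R\subseteq\omega$ we form a list of subsets of $M$ of size at most $M/2$. As long as there is an $H$ with
\[
\Pr[A_j\text{ is covered by }H\text{ and by no set listed so far}\mid R_i=R]>1/N,
\]
append the first such $H$. This stops after at most $N$ steps, and is measurable in $R$. Pad the list with empty sets to length $N$. Call a set \emph{$(i,j,R)$-free} if no member of this list covers it. Then
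\begin{equation}\label{free}
\Pr[A_j\text{ is }(i,j,R)\text{-free and covered by }H\mid R_i=R]\leq1/N\quad\text{for every }H.
\end{equation}

Let $B_i$ be the event that for some $j$, $A_j$ is not $(i,j,R_i)$-free. If all $B_i$ occur, each $i$ has an index $\pi(i)<r$ and a position in the corresponding list that covers $A_{\pi(i)}$. There are $(rN)^d$ choices of these data. By \eqref{overflow} and Lemma \ref{cover}, each occurs with probability at most $\eps$. So $\Pr[\bigcap_iB_i]<4^{-d}/2$.

Let $\mathcal B_i=\{R:\Pr[B_i\mid R_i=R]>1-\zeta\}$. If every $\mathcal B_i$ had measure at least $1/4$, the independence of the $R_i$ would give $\Pr[\bigcap_iB_i]\geq4^{-d}-d\zeta=4^{-d}/2$. So fix an $i$ such that $\mathcal B_i$ has measure less than $1/4$. With probability at least $1/2$, neither $R$ nor $\omega\setminus R$ is in $\mathcal B_i$.

Condition the $i$-coupling on such an $R$. Below, ``free'' refers to $(i,j,R)$ for $A_j(\xi)$, and to $(i,j,\omega\setminus R)$ for $A_j(\xi')$. With probability at least $\zeta^2$, all $2r$ of these sets are free.

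Fix $j$, and let $\sigma$ be the probability that $A=A_j(\xi)$ and $A_j(\xi')$ are free and disjoint. We bound $\sigma$ by dependent random choice. Take independent copies $A'_1,\dots,A'_u$ of $A_j(\xi')$. By Jensen's inequality, with probability at least $\sigma^u$ the sets $A,A_1',\dots,A_u'$ are all free and $A$ is disjoint from every $A'_s$. Put $V_s=A'_1\cup\dots\cup A'_s$ and $V_0=\emptyset$. On that event, either $|V_u|>M/2$ and $M\setminus V_u$ covers $A$, or $|V_u|\leq M/2$ and $V_{s-1}$ covers $A'_s$ for some $1\leq s\leq u$. In each of these $u+1$ alternatives, a free set is covered by a set independent of it. So \eqref{free} gives $\sigma^u\leq(u+1)/N$.

Summing over $j$, all $r$ pairs intersect with conditional probability at least $\zeta^2/2$. Thus $\delta=\zeta^2/4$ works.
\end{proof}

\subsection{Preservation of randomness}\label{subbasis}
We use two facts about a $Z$-random $C$.
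\begin{enumerate}[(R1)]
\item Every nonempty $\Pi_1^{0,Z}$ class in Cantor space has a member $V$ such that $C$ is $Z\oplus V$-random \cite{DHMN,RS}.
\item If $\nu$ is a $Z$-computable probability measure on Cantor space, then $C$ is $Z\oplus V$-random for $\nu$-almost every $V$.
\end{enumerate}
Fact (R2) is a form of van Lambalgen's theorem. To see it, let $(O^{Z\oplus V}_s)_s$ be the universal oracle test. The function $X\mapsto\sum_s\nu\{V:X\in O_s^{Z\oplus V}\}$ is lower semicomputable in $Z$ and $\lambda$-integrable, hence finite at $C$. Now apply the Borel--Cantelli lemma.

Code a probability measure on Cantor space by binary expansions of its conditional probabilities. Then every real codes a measure, which it computes. A uniform sequence of constraints of the form ``this $\Pi_1^{0,Z}$ class has measure at least this rational'' defines a $\Pi_1^{0,Z}$ class of codes. So (R1) applies to such classes of measures.

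\begin{proof}[Proof of Lemma \ref{basis}]
Take $M$ and $\delta$ from Lemma \ref{coupling}, and a rational $\eps>0$ with $2(r+1)\eps\leq\delta/(2d)$.

\emph{A measure on $Q$.} Let $\alpha>0$ be a rational below the measure of the projection of $Q$. Choose $X$ uniformly from this projection, and let $Y$ be leftmost with $(X,Y)\in Q$. This shows that there is a probability measure $\mu$ with $\mu(Q)=1$ whose first marginal is at most $\lambda/\alpha$. By (R1) we may take $\mu$ computable in some $Z_1\geq_TZ$ relative to which $C$ is random.

\emph{Localization.} Along a suitable infinite set of integers $x$, the indicators of the events $Y_j(x)=c$ converge weakly in $L^2(\mu)$ to functions $\beta_{j,c}$, for all $j$ and $c$. We have $\sum_c\beta_{j,c}=1$. So for some $\bc\in L$, the set
\[
W=\{\beta_{j,\bc(j)}\geq1/\ell_j\text{ for all }j<r\}
\]
has positive measure. Choose a clopen $B$ with $\mu(B\setminus W)<\eps\mu(B)$.

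The first marginals of the restrictions of $\mu$ to $B$ and to $B\setminus W$ have densities $\varphi$ and $\psi$ with respect to $\lambda$. Since $\int\psi<\eps\int\varphi$, they have a common Lebesgue point at which $\psi<\eps\varphi$. Let $\rho$ be a sufficiently long initial segment of this point, and let $\mu_0$ be $\mu$ conditioned on $B\cap\{X\succ\rho\}$. Then $\mu_0$ is $Z_1$-computable and $\mu_0(W)>1-\eps$. Moreover the first marginal of $\mu_0$ is within $\eps$, in total variation, of the uniform measure on the extensions of $\rho$.

\emph{Finding blocks.} Call $x_0<\dots<x_{M-1}$ a \emph{block} if for each $j$, the $\mu_0$-random set
\[
S_j=\{s<M:Y_j(x_s)=\bc(j)\}
\]
can be coupled with a binomial set $A_j$ of density $1/\ell_j$ so that $\Pr[A_j\not\subseteq S_j]<\eps$. The least possible error is the value of a finite linear program, and is $1$-Lipschitz in the distribution of $S_j$ for total variation. So the set of blocks is c.e.\ in $Z_1$.

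There are blocks with arbitrarily large $x_0$. Indeed, let first $x_{M-1}$, then $x_{M-2}$, and so on, tend to infinity along the set chosen above. By weak convergence, the distribution of $S_j$ tends to the $\mu_0$-mixture of the binomial distributions of density $\beta_{j,\bc(j)}$. On $W$, such a binomial set can be thinned to density $1/\ell_j$. So in the iterated limit the error is at most $1-\mu_0(W)<\eps$.

Fix a $Z_1$-computable sequence of blocks $(x^v_s)_{s<M}$, $v\in\omega$, with $x^v_0\geq v$.

\emph{Coupling.} Let $\Omega$ be the product of $(K^\omega\times L^\omega,\mu_0)$ with countably many copies of the unit interval. Use the extra coordinates to realize on $\Omega$ the sets $A_j^v$ of all the blocks. Also realize a uniform $X^*\in K^\omega$ such that $X=\rho^\frown X^*$ with probability at least $1-\eps$. Put
\[
\Xi_i=\{y:X_i^*(y)=\ba_\bc(i)\}.
\]
The $i$-couplings on $\Omega$ do not depend on $v$.

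Consider the space of tuples $(i,X,Y,X',Y')$. Let $P_v$ be the class of those tuples for which
\begin{itemize}
\item $(X,Y),(X',Y')\in Q$;
\item no $y\geq|\rho|$ satisfies $X_i(y)=X_i'(y)=\ba_\bc(i)$;
\item for each $j$ there is an $s<M$ with $Y_j(x^v_s)=Y_j'(x^v_s)=\bc(j)$.
\end{itemize}
These classes are uniformly $\Pi_1^{0,Z_1}$. Choose $i\in I$ uniformly, and then sample the $i$-coupling. By Lemma \ref{coupling}, the distribution $\nu$ of the resulting tuple satisfies
\[
\nu(P_v)\geq\frac\delta d-2(r+1)\eps\geq\frac\delta{2d}\qquad\text{for every }v.
\]

This $\nu$ need not be computable in $Z_1$. But it shows that the constraints $\nu(P_v)\geq\delta/(2d)$ define a nonempty $\Pi_1^{0,Z_1}$ class of codes. By (R1), some measure $\nu'$ satisfying them is computable in a $Z_2\geq_TZ_1$ relative to which $C$ is random. The tuples that lie in infinitely many $P_v$ have $\nu'$-measure at least $\delta/(2d)$, and they satisfy (1) and (2). By (R2), almost all of them satisfy (3).
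\end{proof}

\section{Colorings encoded by infinitely many partitions}\label{secinf}

For $n=1$, Lemma \ref{forcing} needs no genericity of the coloring. This is what makes an exact criterion possible.

\begin{proof}[Proof of Theorem \ref{exact}]
Suppose $(D_j)_{j\in\omega}$ encodes $C$, and use the filter generated by $\cU$. If every $D_j$ had a color class that is not small for $C$, then Lemma \ref{forcing} would give a solution computing no solution of $C$, as at the end of section \ref{secweak}. So all $\ell$ classes of some $D_j$ are small. That is, there are $U\in\cU$, functions $h_c\in\cH$ and colors $a_c$ such that $C(h_c(x))=a_c$ whenever $x\in U$ and $D_j(x)=c$. Compose each $h_c$ with the hyperarithmetic map sending $z$ to the least $x\in U$ with $\min_ch_c(x)\geq z$. The resulting functions are as required.

Conversely, let the $h_c$ and $a_c$ be given. Every hyperarithmetic function has a modulus (see \cite{Solovay,MP}). So there is a $b\in\omega^\omega$ such that every $g\geq b$ computes all the $h_c$. Let $D_0(x)$ be the least $c$ with $C(h_c(x))=a_c$. As in \cite{Liu}, let $D_{v+1}$ be the characteristic function of $[0,b(v)]$. Any solution $(G_j)_j$ satisfies $\min G_{v+1}>b(v)$ for all $v$, so it computes the $h_c$. If $G_0$ has color $c$, then $h_c(G_0)$ is infinite, $C$-homogeneous and c.e.\ in the solution. It therefore has an infinite subset computable in the solution.
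\end{proof}

Theorem \ref{random} gives only a sufficient condition for defeating finite products, and in Theorem \ref{main} the encoded product is finite. We do not know the answers to the following.

\begin{question}
Is there a criterion like that of Theorem \ref{exact} for the colorings encoded by an $(\RT^1_\ell)^{<\omega}$ instance?
\end{question}

\begin{question}
What replaces packing when $I$ is infinite? For example, is $(\RT^1_2)^\omega\leq_{soc}\RT^2_2$?
\end{question}

\end{document}
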